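# Nonlinear Randomized Urn Models: Convergence for Every Concave Drawing Rule and Every Generating Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomized urn of Laruelle and Pagès, in which each of $d$ colors is drawn with probability proportional to a function $f$ of its frequency. For concave $f$, almost sure convergence was known with two colors, and with $d$ colors for certain bi-stochastic generating matrices. Otherwise, even the uniqueness of the equilibrium was left open. We prove almost sure convergence for every concave $f$, every $d$ and every non-negative generating matrix without a zero column. The matrix need not be irreducible or balanced. The limit maximizes the total drawing weight among the equilibrium points carried by the colors that appear in the urn. For irreducible matrices it suffices that $f(u)/u$ be non-increasing, and among $C^2$ functions this condition is also necessary for all such urns to converge. We also obtain rates, a central limit theorem, and a convergence criterion for convex $f$ with an optimal constant.

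*AMS classification:* 60F15, 62L20; secondary: 47H07, 60F05.

## 1 Introduction

This paper concerns the long-run composition of an urn whose drawing probabilities depend nonlinearly on the frequencies of its colors. Laruelle and Pagès [10] introduced the model to account for risk aversion in adaptive allocation. The composition $Y_n\in\mathbb R_+^d$ starts from $Y_0\ne0$ and satisfies
$$Y_{n+1}=Y_n+D_{n+1}X_{n+1}.\tag{1.1}$$
Here $D_n$ is a random *addition rule matrix*, and $X_n\in\{e^1,\dots,e^d\}$ is the color drawn at time $n$. Let $\mathcal F_n=\sigma(Y_0,X_k,D_k,\,k\le n)$ and fix $t_0>0$. The *$f$-skewed drawing rule* is
$$\mathbb P(X_{n+1}=e^i\mid\mathcal F_n)=\frac{f(\widetilde Y_n^i)}{\sum_j f(\widetilde Y_n^j)},\qquad \widetilde Y_n=\frac{Y_n}{n+t_0}.\tag{1.2}$$
The *generating matrices* $H_n=\mathbb E[D_n\mid\mathcal F_{n-1}]$ are assumed to converge to a matrix $H$. In [10], $t_0$ is the initial number of balls and the columns of $H_n$ sum to $1$ (the urn is *balanced*, and $H$ is *co-stochastic*).

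For linear $f$ the theory is classical. See [1, 2, 8, 16] for irreducible matrices and [6] for reducible balanced ones. For nonlinear $f$, almost sure convergence is obtained in [10] in three situations:

- $d=2$, $H$ is irreducible, and $f$ is concave or convex;
- $f$ is strictly concave, and $H$ is irreducible and bi-stochastic;
- $f$ is strictly concave and $D_n=I_d$.

In the last two, the limit is the center of the simplex. For other matrices, the uniqueness of the equilibrium is left open in [10, Section 2.4], even for strictly concave $f$. Later, Costa and Jordan [5] analyzed power functions for two families of $3\times3$ matrices, and found a cyclic example that does not converge when the exponent exceeds $4$. Kaur [9] treated non-increasing weights under contraction or bi-stochasticity assumptions.

Our main result, Theorem 3.1, settles the concave case: **$\widetilde Y_n$ converges almost surely for every concave $f$ and every $H$ without a zero column.** The assumptions on the noise are weaker than those of [10]. For irreducible $H$ the equilibrium is unique, which answers the question above. For reducible $H$ there may be several equilibrium points, or a continuum, and we identify those that the urn can select. Theorem 5.2 shows that the class of functions allowed in the irreducible case is optimal. In particular, $f(u)=u^\alpha$ makes all urns converge if and only if $\alpha\le1$.

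The proof follows the cumulated drawing probabilities instead of the composition. After a time change, these solve a perturbed differential equation whose field is homogeneous and order-preserving. We combine the ODE method [3] with standard tools of nonlinear Perron–Frobenius theory [4, 11, 15]. Convergence results in that theory, such as those in [12], typically require a positive eigenvector, which a reducible urn need not have. Most of our work goes into that case. There we also use the decomposition into classes familiar from the linear theory [14].

Section 2 gives the assumptions, the differential equation and the equilibrium points. Section 3 proves almost sure convergence and Section 4 gives rates. Section 5 deals with non-concave rules, and Section 6 contains two applications. The results we quote are stated in the Appendix.

**Notations.** We write $\mathbf w(y)=\sum_iy^i$, $\widetilde f(y)=(f(y^i))_i$ and $\varphi(y)=\widetilde f(y)/\mathbf w(\widetilde f(y))$. The simplex is $\mathcal S_d$, the inner product is $(\cdot|\cdot)$, and $N_n=\sum_{k\le n}X_k$. Inequalities between vectors are coordinatewise, and a *positive* vector has all its coordinates positive. The restrictions to sets of colors are $y_C$, $H_{CB}$ and $H_C=H_{CC}$. The letter $K$ denotes finite constants, which may depend on the sample path.

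## 2 Skewed randomized urn models

### 2.1 Main assumptions and definitions

**(A1)** The entries of $D_n$ are non-negative, and $D_n$ and $X_n$ are conditionally independent given $\mathcal F_{n-1}$.

**(A2)** One of the following holds:

- (i) $\sup_n\mathbb E[\|D_n\|^{1+\delta}\mid\mathcal F_{n-1}]<\infty$ a.s., for some $\delta\in(0,1]$;
- (ii) the $D_n$ are identically distributed and integrable, and $D_n$ is independent of $\mathcal F_{n-1}$.

**(A3)** $H_n\to H$ a.s., where $H$ is deterministic and has no zero column.

These three assumptions hold throughout. In one case we also need:

**(A4)** (A2)(i) holds and $\sum_{k\le n}\|H_k-H\|=O(n^{1-\delta})$ a.s., for some $\delta>0$.

The assumptions of [10] include bounded conditional second moments and $\sum_n\|H_n-H\|^2<\infty$, and they imply (A1)–(A4).

**Definition 2.1.** A *skewing function* is a continuous non-decreasing function $f:\mathbb R_+\to\mathbb R_+$ with $f(0)=0$ and $f>0$ on $(0,\infty)$. It is *sublinear* if $f(u)/u$ is non-increasing.

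Concave skewing functions are sublinear. Every sublinear $f$ satisfies
$$\min(1,b)f(u)\le f(bu)\le\max(1,b)f(u),\qquad b,u\ge0.\tag{2.1}$$
For concave $f$, let $L=f'(0+)\in(0,\infty]$. Let $a\in[0,\infty]$ be the supremum of those $u\ge 0$ for which $f$ is linear on $[0,u]$. Then $f(u)/u$ is strictly decreasing for $u\ge a$, $u>0$. Strictly concave functions have $a=0$.

Write $j\to i$ if $H^{ij}>0$. A *class* is a strongly connected component of this graph. A set $A$ of colors is *closed* if $j\in A$ and $j\to i$ imply $i\in A$. A class $C\subset A$ is *initial in $A$* if it receives no arrow from $A\setminus C$. Each color of a closed set $A$ can be reached from a class that is initial in $A$. Finally, let
$$\mathcal I=\{i:\ Y_n^i>0\text{ for some }n\}.$$

### 2.2 Representation as a perturbed differential equation

Let $p_n=\mathbb E[X_{n+1}\mid\mathcal F_n]$ and $P_n=\sum_{k<n}p_k$, so that $\mathbf w(P_n)=n$.

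**Lemma 2.2.** *Almost surely, the following hold.*

*(a) For any drawing rule, $N_n=P_n+o(n)$ and $Y_n=HP_n+o(n)$. Under (A4), the last error is $O(n^{1-\delta})$ for some $\delta>0$.*

*(b) Under (1.2) with $f$ sublinear, $P_n^j\to\infty$ for $j\in\mathcal I$ and $P_n^j\equiv0$ for $j\notin\mathcal I$. Moreover, $\mathcal I$ is closed and $Y_n\ge(1-o(1))HP_n$.*

**Proof.** (a) Put $U_n^{ij}=\sum_{k\le n}D_k^{ij}X_k^j$, so that $Y_n^i=Y_0^i+\sum_jU_n^{ij}$. Under (A2)(i), the $k$-th summand has conditional mean $H_k^{ij}p_{k-1}^j$ and conditional $(1+\delta)$-th moment at most $Kp_{k-1}^j$. Fix $\beta\in(\frac1{1+\delta},1)$. The weights $(1+P_k^j)^\beta$ are predictable, and
$$\sum_k p_{k-1}^j(1+P_k^j)^{-\beta(1+\delta)}\le\int_0^\infty(1+u)^{-\beta(1+\delta)}du<\infty.$$
Theorem A.1 and summation by parts give
$$U_n^{ij}=\sum_{k\le n}H_k^{ij}p_{k-1}^j+O\big((1+P_n^j)^\beta\big).\tag{2.2}$$
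In the same way, $N_n^j=P_n^j+O((1+P_n^j)^{2/3})$.

Under (A2)(ii), the matrices used at the successive draws of color $j$ are i.i.d., and the strong law applies to them. So in both cases $U_n^{ij}=(H^{ij}+o(1))P_n^j$ if $P_n^j\to\infty$, and $U_n^{ij}$ is bounded otherwise. This proves (a), the last claim following from (2.2).

(b) By (a), $\widetilde Y_n$ is bounded. If $j\in\mathcal I$, then (2.1) gives $p_n^j\ge1/(Kn)$ for large $n$, so $P_n^j\to\infty$. If $j\notin\mathcal I$, then $p_n^j\equiv0$. The remaining claims follow because $U_n^{ij}\sim H^{ij}P_n^j$ whenever $j\in\mathcal I$ and $j\to i$. ∎

Define a continuous map on $\mathbb R_+^d$, homogeneous of degree one, by
$$G(x)=\mathbf w(x)\,\widetilde f\big(Hx/\mathbf w(x)\big),\qquad G(0)=0.$$
If $f$ is sublinear, then $tf(u/t)$ is non-decreasing in both $u$ and $t$. Hence **$G$ is order-preserving**.

Set $\sigma_1=0$ and $\sigma_{n+1}=\sigma_n+1/(n\,\mathbf w(\widetilde f(\widetilde Y_n)))$. Since $\widetilde Y_n$ is bounded, $\sigma_n\to\infty$. Let $P(s)$ be the piecewise affine path with $P(\sigma_n)=P_n$, and put
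$$T(s)=\mathbf w(P(s)),\qquad x(s)=P(s)/T(s).$$

**Proposition 2.3.** *Almost surely, as $s\to\infty$:*
$$\dot P=G(P)+o(T)\qquad\text{for every skewing function;}\tag{2.3}$$
$$\dot P\ge(1-o(1))G(P)\qquad\text{if $f$ is sublinear;}\tag{2.4}$$
$$\dot P=G(P)+O(T^{1-\delta})\qquad\text{if $f$ is concave, $a>0$ and (A4) holds.}\tag{2.5}$$

**Proof.** On $(\sigma_n,\sigma_{n+1})$ we have $\dot P=n\widetilde f(\widetilde Y_n)$, $T=n+O(1)$ and $P(s)=P_n+O(1)$. Lemma 2.2(a) gives $\widetilde Y_n=Hx(s)+o(1)$, whence (2.3). It also gives (2.5), since $f$ is Lipschitz when $a>0$. Lemma 2.2(b) gives $\widetilde Y_n\ge(1-o(1))Hx(s)$, and (2.4) follows from (2.1). ∎

By Lemma 2.2(a), if $x(s)\to x$ then $\widetilde Y_n\to Hx$ and $N_n/n\to x$. The convergence proofs below are deterministic: they use only (2.3)–(2.5) and Lemma 2.2, along a fixed sample path.

Let $\Theta\subset\mathcal S_d$ be the compact set of limit points of $x(s)$. We have $0\le\dot P^i\le KT$. By Ascoli's theorem, every sequence $s_n\to\infty$ has a subsequence along which $P(s_n+\cdot)/T(s_n)$ converges locally uniformly on $\mathbb R$. We call such a limit $\Pi$ a *limit orbit*. By (2.3),
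$$\dot\Pi=G(\Pi),\qquad\mathbf w(\Pi(0))=1,\qquad\Pi(s)/\mathbf w(\Pi(s))\in\Theta\quad(s\in\mathbb R).$$
Each point of $\Theta$ is $\Pi(0)$ for some limit orbit. Its support is closed, because $\Pi^j(0)>0$ and $j\to i$ force $\dot\Pi^i>0$ just before time $0$.

### 2.3 Equilibrium points

The *equilibrium points* are the zeros in $\mathbb R_+^d\setminus\{0\}$ of the mean field $h(y)=y-H\varphi(y)$. An *eigenvector* will mean a point $x\in\mathcal S_d$ with $G(x)=\mu x$ for some $\mu$.

The maps $y\mapsto\varphi(y)$ and $x\mapsto Hx$ are inverse bijections between equilibrium points and eigenvectors. They preserve supports, and the eigenvalue is
$$\mu=\mathbf w(\widetilde f(y))>0.$$
Eigenvectors have closed supports. At least one exists, by Brouwer's theorem applied to $G/\mathbf w(G)$.

**In the rest of this subsection, $f$ is concave.** For a class $C$, let $\rho_C$ be the spectral radius of $H_C$. Let $u_C$ and $v_C$ be positive left and right Perron vectors with $(u_C|v_C)=1$. Put $\lambda_C=L\rho_C$, with $\lambda_C=0$ if $\rho_C=0$. Since $f(u)\le Lu$,
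$$(u_C|G(x)_C)\le\lambda_C(u_C|x_C)\qquad\text{if }(Hx)_C=H_Cx_C\text{ and }x_C\neq0.\tag{2.6}$$
Since $f(u)/u\to L$ as $u\to0$, for each $\mu\in(0,\lambda_C)$ there is $\eta>0$ such that
$$G(x)_C\ge\mu m\,v_C\qquad\text{if }x_C\ge m\,v_C\text{ and }0\le m\le\eta\,\mathbf w(x).\tag{2.7}$$

The next proposition shows that $G$ has a largest eigenvalue $\lambda$. We write $E$ for the set of eigenvectors with eigenvalue $\lambda$. A class is *supercritical* if $\lambda_C>\lambda$, and *critical* if $\lambda_C=\lambda$.

**Proposition 2.4.** *(a) $G$ has a largest eigenvalue $\lambda$. For every $\varepsilon>0$ there is a positive vector $z$ with $G(z)\le(\lambda+\varepsilon)z$.*

*(b) Some $x^*\in E$ is positive on every supercritical class.*

*(c) Let $z\in E$ and let $C$ be initial in $\operatorname{supp}z$. Either $C$ is supercritical, or $C$ is critical, $a>0$ and*
$$z_C=\xi v_C\quad\text{with}\quad\xi\le\kappa_C:=a\big/\big(\rho_C\max_iv_C^i\big).$$

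**Proof.** (a) Brouwer's theorem gives a positive $z_\varepsilon\in\mathcal S_d$ with $G(z_\varepsilon)+\varepsilon\mathbf 1=\lambda_\varepsilon z_\varepsilon$. Along a sequence $\varepsilon\to0$, the pair $(z_\varepsilon,\lambda_\varepsilon)$ converges to an eigenpair $(x^*,\lambda)$. The vectors $z_\varepsilon$ provide the required $z$.

Let $G(x)=\mu x$, and let $M$ be minimal with $x\le Mz_\varepsilon$. Then $\mu x\le M\lambda_\varepsilon z_\varepsilon$, so $\mu\le\lambda_\varepsilon$. Hence $\mu\le\lambda$.

(b) Take $\mu\in(\lambda,\lambda_C)$, and let $m_\varepsilon=\min_{i\in C}z_\varepsilon^i/v_C^i>0$. If $m_\varepsilon\le\eta$, then (2.7) at a minimizing coordinate gives $\lambda_\varepsilon\ge\mu$. So $m_\varepsilon>\eta$ eventually along our sequence, and $x_C^*\ge\eta v_C$.

(c) By (2.6), $\lambda\le\lambda_C$. If equality holds, then $f(u)=Lu$ at every coordinate $u$ of $H_Cz_C$. These coordinates are therefore at most $a$, and $LH_Cz_C=\lambda z_C$. The claim follows from the Perron–Frobenius theorem. ∎

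**Lemma 2.5 (Comparison).** *Let $z,z'\in\mathbb R_+^d$ satisfy*
$$\lambda z\le\widetilde f(Hz),\qquad\lambda z'\ge\widetilde f(Hz'),\qquad\operatorname{supp}z\subset A:=\operatorname{supp}z'.$$
*Suppose that $a=0$, or that $z_C\le z'_C$ for every critical class $C$ that is initial in $A$. Then $z\le z'$.*

**Proof.** The set $A$ is closed. Suppose that $M=\max_{i\in A}z^i/z'^i>1$, and let $I$ be the set where the maximum is attained. For $i\in I$, put $b=(Hz')^i$. Then
$$M\lambda z'^i=\lambda z^i\le f((Hz)^i)\le f(Mb)\le Mf(b)\le M\lambda z'^i.$$
All these terms are therefore equal. In particular $b>0$ and $f(Mb)=Mf(b)$, which forces $Mb\le a$. If $a=0$, this is already a contradiction.

Otherwise $f$ is linear on $[0,Mb]$, so $(Hz)^i=M(Hz')^i$. Hence every $j\in A$ with $j\to i$ belongs to $I$. It follows that $I$ contains a class $C$ that is initial in $A$. On this class $\lambda z'_C=LH_Cz'_C$, so $C$ is critical. But $z_C=Mz'_C$, contrary to the hypothesis. ∎

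**Corollary 2.6.** *If $a=0$, then $E=\{x^*\}$.*

**Proof.** Let $z\in E$. By Proposition 2.4(c), the initial classes of $\operatorname{supp}z$ are supercritical. Thus $\operatorname{supp}z\subset\operatorname{supp}x^*$, and Lemma 2.5 gives $z\le x^*$. Both vectors have weight $1$, so they are equal. ∎

## 3 Almost sure convergence

**Theorem 3.1.** *Assume (A1)–(A3).*

*(a) Let $H$ be irreducible and $f$ sublinear. There is a unique equilibrium point $y^*$. It is positive, and*
$$\widetilde Y_n\to y^*,\qquad N_n/n\to\varphi(y^*)\qquad\text{a.s.}$$

*(b) Let $H$ be arbitrary and $f$ concave. If $f$ is linear near $0$, assume also (A4). Then there is a random vector $\widetilde Y_\infty$ such that*
$$\widetilde Y_n\to\widetilde Y_\infty,\qquad N_n/n\to\varphi(\widetilde Y_\infty)\qquad\text{a.s.}$$
*Almost surely, $\widetilde Y_\infty$ is an equilibrium point, and it maximizes $\sum_if(y^i)$ among the equilibrium points $y$ supported in $\mathcal I$.*

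*(c) If $f$ is concave and not linear near $0$, this maximizer is unique. In particular, all positive initial compositions lead to the same deterministic limit.*

**Remarks.**

- The limits are non-zero, so the proportions $Y_n/\mathbf w(Y_n)$ converge as well.
- For $H=I_d$ and positive $Y_0$, part (c) and Jensen's inequality give the limit $\mathbf 1/d$. In part (b) the limit can be random, as in Pólya's urn.
- Some rate for $H_n\to H$ is needed when $f$ is linear near $0$. Take $d=2$, $f(u)=u$, $t_0=\mathbf w(Y_0)$ and $D_n=(1-\varepsilon_n)I_2+\varepsilon_ne^{i_n}\mathbf 1^t$, with $\varepsilon_n=1/\log(n+2)$. Then
$$\mathbb E\widetilde Y_n-\mathbb E\widetilde Y_{n-1}=\frac{\varepsilon_n}{n+t_0}\big(e^{i_n}-\mathbb E\widetilde Y_{n-1}\big).$$
If $i_n$ alternates between $1$ and $2$ on long enough blocks, $\mathbb E\widetilde Y_n$ oscillates. The bounded sequence $\widetilde Y_n$ then cannot converge a.s.

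### 3.1 Irreducible generating matrices

Let $H$ be irreducible. All eigenvectors and all points of $\Theta$ are then positive, since their supports are closed. For positive vectors, set
$$V(x,x')=\max_i\frac{x^i}{x'^i}\Big/\min_j\frac{x^j}{x'^j}.$$
Its logarithm is Hilbert's projective distance. Fix an eigenvector $x^*$, with eigenvalue $\mu$.

**Lemma 3.2.** *Let $f$ be any skewing function. Suppose that, for every positive $x\in\mathcal S_d\setminus\{x^*\}$, there are an index $i$ maximizing and an index $j$ minimizing $x^k/x^{*k}$ such that*
$$G^i(x)/x^i<G^j(x)/x^j.\tag{3.1}$$
*Then $x^*$ is the only eigenvector, and (2.3) implies $x(s)\to x^*$.*

**Proof.** No eigenvector satisfies (3.1), which gives uniqueness. Let $x$ maximize $V(\cdot,x^*)$ on $\Theta$, and let $\Pi$ be a limit orbit with $\Pi(0)=x$. If $x\ne x^*$, then (3.1) says that $\Pi^i/\Pi^j$ has a negative derivative at $0$. So $V(\Pi(s),x^*)>V(x,x^*)$ for small $s<0$, contrary to maximality. Hence $x=x^*$ and $\Theta=\{x^*\}$. ∎

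**Proof of Theorem 3.1(a).** Let $x\ne x^*$ be a positive point of $\mathcal S_d$. Let $m<1<M$ be the minimum and maximum of $x^k/x^{*k}$.

By irreducibility, some maximizing index $i$ receives an arrow from a non-maximizing index. Thus $(Hx)^i\le M'(Hx^*)^i$ for some $M'\in[1,M)$. By (2.1),
$$G^i(x)\le M'\mu x^{*i}<\mu x^i.$$
For a minimizing index $j$, (2.1) gives $G^j(x)\ge m\mu x^{*j}=\mu x^j$. So (3.1) holds. ∎

### 3.2 Reducible generating matrices: the limit set

In Sections 3.2 and 3.3, $f$ is concave. Since $\mathcal I$ is closed, $H_{\mathcal I}$ has no zero column. We discard the colors outside $\mathcal I$, and define $G$, $\lambda$, $E$ and $x^*$ from $H_{\mathcal I}$. Then $P(s)$ is positive for large $s$.

For $z\ge0$, $z\ne0$, let $m_z(x)$ and $M_z(x)$ be the minimum and maximum of $x^i/z^i$ over $i\in\operatorname{supp}z$. Along a locally Lipschitz path, the derivative of either quantity is, at almost every time, that of any ratio attaining the extremum. Since $G$ is homogeneous and order-preserving, we obtain the following for $z\in E$ and a limit orbit $\Pi$:
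$$\begin{aligned}&e^{-\lambda s}m_z(\Pi(s))\text{ is non-decreasing;}\\&e^{-\lambda s}M_z(\Pi(s))\text{ is non-increasing as long as }\operatorname{supp}\Pi(s)\subset\operatorname{supp}z.\end{aligned}\tag{3.2}$$

**Lemma 3.3.** *For every $\varepsilon>0$ there are $K$ and $s_\varepsilon$ such that, for $s_\varepsilon\le r\le s$ and all $z\in E$,*
$$T(s)\le Ke^{(\lambda+\varepsilon)(s-r)}T(r),\tag{3.3}$$
$$T(s)\ge m_z(P(s))\ge e^{(\lambda-\varepsilon)(s-r)}m_z(P(r)).\tag{3.4}$$
*Moreover, $\liminf_sx^i(s)>0$ for every color $i$ in a supercritical class.*

**Proof.** Take a positive $z$ with $G(z)\le(\lambda+\varepsilon/2)z$. Then $M=M_z(P)$ is comparable to $T$, and (2.3) gives $\dot M\le(\lambda+\varepsilon)M$ at large times. This proves (3.3).

For $z\in E$, (2.4) gives $\frac d{ds}m_z(P)\ge(1-o(1))\lambda\,m_z(P)$, uniformly in $z$. This proves (3.4).

Let $C$ be supercritical, choose $\varepsilon$ with $\lambda+\varepsilon<\lambda_C$, and put $m=\min_{i\in C}P^i/v_C^i$. By (2.4) and (2.7), there are $\eta>0$ and $s_0\ge s_\varepsilon$ such that $m(s_0)>0$ and $\dot m\ge(\lambda+\varepsilon)m$ whenever $s\ge s_0$ and $m\le\eta T$. Given $s\ge s_0$, let $r$ be the last time in $[s_0,s]$ at which $m\ge\eta T$, or $r=s_0$ if there is none. By (3.3),
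$$\frac{m(s)}{T(s)}\ge\frac1K\,\frac{m(r)}{T(r)}\ge\frac1K\min\Big(\eta,\frac{m(s_0)}{T(s_0)}\Big).\qquad∎$$

**Lemma 3.4.** *Let $\Pi$ be a limit orbit such that $e^{-\lambda s}\Pi(s)$ is bounded for $s\le0$. Then $\Pi(0)\in E$.*

**Proof.** Put $Q(s)=e^{-\lambda s}\Pi(s)$, $q=\mathbf w(Q)$ and $A=\operatorname{supp}\Pi(0)$. For $s\le0$, the vector $Q(s)$ is supported in $A$, and
$$Q(s)=\int_0^\infty e^{-\lambda r}G(Q(s-r))\,dr.\tag{3.5}$$
Let $Q_+,q_+$ be the upper limits and $Q_-,q_-$ the lower limits of $Q,q$ as $s\to-\infty$, taken coordinatewise.

*Step 1: initial classes.* Let $C$ be initial in $A$ and not supercritical. We show that $C$ is critical and that $Q_C$ has a positive limit at $-\infty$.

Put $W=(u_C|Q_C)$. By (2.6), $\dot W\le(\lambda_C-\lambda)W$ for $s\le0$. Since $W(0)>0$ and $W$ is bounded, $\lambda_C=\lambda$. Hence $L<\infty$, and $W$ has a limit $W_{-\infty}\in(0,\infty)$ at $-\infty$. Write
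$$\dot Q_C=(LH_C-\lambda I)Q_C-\ell,\qquad\ell=LH_CQ_C-G(Q)_C\ge0.$$
Since $\dot W=-(u_C|\ell)$, the function $\ell$ is integrable on $(-\infty,0]$. The matrix $LH_C-\lambda I$ has the simple eigenvalue $0$, and its other eigenvalues have negative real parts. Apply variation of constants to the bounded component of $Q_C$ in the stable subspace. That component tends to $0$ at $-\infty$, so $Q_C\to W_{-\infty}v_C$.

*Step 2: $q_->0$.* This follows from Step 1 if some initial class of $A$ is not supercritical. Otherwise $A\subset\operatorname{supp}x^*$, and (3.2) gives, for $s\le0$,
$$1=q(0)\le M_{x^*}(Q(0))\le M_{x^*}(Q(s))\le Kq(s).$$

*Step 3: comparison.* Put $z=Q_+/q_+$ and $z'=Q_-/q_-$. We have $G(Q)=q\widetilde f(HQ/q)$, and this expression is non-decreasing in $Q$ and $q$ separately. So (3.5) yields
$$\lambda z\le\widetilde f(Hz),\qquad\lambda z'\ge\widetilde f(Hz').$$
The support of $z'$ is therefore closed. It contains every initial class of $A$, by Step 1 and Lemma 3.3, so it equals $A$.

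On a critical initial class, Step 1 gives $z_C=W_{-\infty}v_C/q_+\le z'_C$. Lemma 2.5 now gives $z\le z'$. On the other hand, $\mathbf w(z)\ge1\ge\mathbf w(z')$ by the definition of upper and lower limits. Hence $z=z'\in E$.

Finally, choose $s_n\to-\infty$ with $q(s_n)\to q_+=\mathbf w(Q_+)$. Then $Q(s_n)\to Q_+=q_+z$. Both $m_z(Q(s_n))$ and $M_z(Q(s_n))$ tend to $q_+$, so (3.2) gives $Q(0)=q_+z$. Since $\mathbf w(Q(0))=1$, we get $\Pi(0)=z$. ∎

**Proposition 3.5.** $\Theta\subset E$.

**Proof.** The set
$$U=\{x\in\mathcal S_d:\ m_z(x)>1/2\text{ for some }z\in E\}$$
is open and contains $E$. Put $\psi_\varepsilon(s)=e^{-(\lambda-\varepsilon)s}T(s)$. By (3.4), applied with $\varepsilon/2$, we have $\psi_\varepsilon(s)\to\infty$. Call $r$ an *$\varepsilon$-record* if $\psi_\varepsilon(r)=\max_{[0,r]}\psi_\varepsilon$.

We claim that, for every small enough $\varepsilon$, all sufficiently late $\varepsilon$-records $r$ satisfy $x(r)\in U$. Otherwise there are $\varepsilon_n\to0$ and $\varepsilon_n$-records $r_n\to\infty$ with $x(r_n)\notin U$. A limit orbit along $(r_n)$ then satisfies $\Pi(0)\notin U$ and $\mathbf w(\Pi(s))\le e^{\lambda s}$ for $s\le0$. This contradicts Lemma 3.4.

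Fix such an $\varepsilon$. Given $s$, let $r$ maximize $\psi_\varepsilon$ on $[0,s]$. Then $r$ is an $\varepsilon$-record, and $r\to\infty$ as $s\to\infty$. So for large $s$ we have $x(r)\in U$, and (3.4) gives
$$\psi_\varepsilon(s)\ge\tfrac12\psi_\varepsilon(r)=\tfrac12\max_{[0,s]}\psi_\varepsilon.$$
Consequently, every limit orbit satisfies $\mathbf w(\Pi(s))\le2e^{(\lambda-\varepsilon)s}$ for $s\le0$. Let $\varepsilon\to0$ and apply Lemma 3.4. ∎

The points of $E$ correspond exactly to the maximizers described in Theorem 3.1(b). Proposition 3.5 and Corollary 2.6 therefore prove part (c), and part (b) when $a=0$.

### 3.3 Skewing functions that are linear near the origin

Now let $a>0$ and assume (A4). The set $E$ can be a continuum, and we must exclude a slow drift along it. The next proposition completes the proof of Theorem 3.1.

**Proposition 3.6.** *The set $\Theta$ is a single point.*

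**Proof.** In this proof, put $Q(s)=e^{-\lambda s}P(s)$ and $q=\mathbf w(Q)$. By (2.5) and (3.3),
$$\dot Q=G(Q)-\lambda Q+O(e^{-\delta s})\tag{3.6}$$
for some $\delta>0$, which we decrease when necessary.

The function $m=m_{x^*}(Q)$ satisfies $\dot m\ge-Ke^{-\delta s}$. By (3.4), it also satisfies $m(s)\ge e^{-\delta s/2}/K$ for large $s$. Integrating the first inequality from a large time shows that $\liminf m>0$. Hence
$$\liminf q>0.\tag{3.7}$$

*Step 1: the vanishing colors.* Let $A$ be the union of the supports of the points of $\Theta$, and let $B$ be its complement. The set $A$ is closed, so $B$ receives no arrow from $A$. Also $x_B(s)\to0$. At large times the colors of $B$ thus lie in the linear range of $f$, and
$$\dot Q_B=(LH_B-\lambda I)Q_B+O(e^{-\delta s}).$$
By Lemma 3.3, $B$ contains no supercritical class, so $LH_B$ has spectral radius at most $\lambda$. Each eigenvalue of $LH_B-\lambda I$ is therefore zero or has negative real part. Variation of constants gives
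$$Q_B(s)=\pi(s)+O(e^{-\delta s}),$$
where $\pi$ is a vector of polynomials.

*Step 2: the critical initial classes.* By Propositions 3.5 and 2.4(c), each initial class of $A$ is critical or supercritical. Let $\mathcal C$ be the family of the critical ones. For $C\in\mathcal C$, put
$$W_C=(u_C|Q_C),\qquad\xi_C=W_C/q=(u_C|x_C(s)).$$
Every $x\in\Theta$ has $x_C=\xi v_C$ for some $\xi\in[0,\kappa_C]$. Consequently,
$$0<\limsup\xi_C\le\kappa_C,\qquad(Hx(s))_C=\rho_C\xi_C(s)v_C+o(1).\tag{3.8}$$
By (3.6) and Step 1,
$$\dot W_C=\pi_C-\ell_C+O(e^{-\delta s}),\tag{3.9}$$
where
$$\pi_C=L(u_C|H_{CB}\pi),\qquad\ell_C=(u_C|L(HQ)_C-G(Q)_C)\ge0.$$
The second relation in (3.8) shows that, for each fixed $\xi<\kappa_C$,
$$\ell_C(s)=0\quad\text{for all large }s\text{ such that }\xi_C(s)\le\xi.\tag{3.10}$$

Since $Q_B\ge0$, the polynomial $\pi_C$ is either zero or has a positive leading coefficient. We define $k_C$ and $c_C$ accordingly.

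- If $\pi_C\ne0$, write $\pi_C(s)\sim c_Ck_Cs^{k_C-1}$, with $k_C\ge1$ and $c_C>0$.
- If $\pi_C=0$, set $k_C=0$. By (3.9), $W_C$ converges to a limit $c_C$. This limit is positive by (3.7) and (3.8).

In both cases,
$$W_C(s)\le(c_C+o(1))s^{k_C}.\tag{3.11}$$

*Step 3: these classes approach their upper limits simultaneously.* Suppose that $\mathcal C\ne\varnothing$. Put
$$k=\min_{C\in\mathcal C}k_C,\qquad R(s)=s^k/q(s),\qquad\bar R=\limsup R.$$
By (3.8) and (3.11), $\bar R\in(0,\infty]$, and
$$\limsup\xi_C\le\xi_C^*:=\begin{cases}\min(\kappa_C,c_C\bar R)&\text{if }k_C=k,\\ \kappa_C&\text{if }k_C>k.\end{cases}$$
Choose $s_n\to\infty$ such that
$$R(s_n)\to\bar R,\qquad\sup_{[\sqrt{s_n},\,s_n]}R\le(1+o(1))R(s_n).\tag{3.12}$$
If $\bar R<\infty$, any sequence realizing the upper limit will do. If $\bar R=\infty$, take times at which $R$ attains its running maximum.

We claim that $\xi_C(s_n)\to\xi_C^*$ for every $C\in\mathcal C$. Only the lower bound needs proof. If $k_C=0$, then $k=0$ and $\xi_C(s_n)\to c_C\bar R\ge\xi_C^*$.

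Let $k_C\ge1$ and fix $\xi\in(0,\xi_C^*)$. For large $n$,
$$\beta_n:=c_Cs_n^{k_C}/q(s_n)=c_Cs_n^{k_C-k}R(s_n)\ge\xi.$$
Let $r_n$ be the last time in $[\sqrt{s_n},s_n]$ at which $\xi_C\ge\xi$, or $r_n=\sqrt{s_n}$ if there is none. By (3.9) and (3.10),
$$W_C(s_n)\ge W_C(r_n)+(1-o(1))\,c_C\big(s_n^{k_C}-r_n^{k_C}\big).$$
If there is no such time, this gives $\xi_C(s_n)\ge(1-o(1))\beta_n\ge(1-o(1))\xi$.

Otherwise, put $\zeta_n=r_n/s_n\le1$. By (3.12),
$$W_C(r_n)\ge\xi q(r_n)\ge(1-o(1))\,\xi\,\zeta_n^k\,q(s_n).$$
Since $k\le k_C$, it follows that
$$\xi_C(s_n)\ge(1-o(1))\big[\xi\zeta_n^k+\beta_n(1-\zeta_n^{k_C})\big]\ge(1-o(1))\,\xi.$$
Letting $\xi\uparrow\xi_C^*$ proves the claim.

*Step 4: conclusion.* Let $x'$ be a limit point of $x(s_n)$. If $\mathcal C=\varnothing$, let $x'$ be any point of $\Theta$. By Step 3 and Lemma 3.3, $x'$ is positive on every initial class of $A$. Hence $\operatorname{supp}x'=A$.

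Every $x\in\Theta$ satisfies $x_C\le\xi_C^*v_C=x'_C$ for all $C\in\mathcal C$. Both $x$ and $x'$ belong to $E$, so Lemma 2.5 gives $x\le x'$. Their weights are equal, so $x=x'$. ∎

## 4 Rate of convergence

The composition satisfies the stochastic algorithm
$$\widetilde Y_{n+1}=\widetilde Y_n+\frac{-h(\widetilde Y_n)+\Delta M_{n+1}+(H_{n+1}-H)\varphi(\widetilde Y_n)}{n+1+t_0},\tag{4.1}$$
where $\Delta M_{n+1}=D_{n+1}X_{n+1}-H_{n+1}\varphi(\widetilde Y_n)$. To apply the standard rate theorems, we need to locate the spectrum of the Jacobian $J_h(y^*)$. We also make the following assumption.

**(A5)** For some $\delta>0$, $\mathbb E[\|D_n\|^{2+\delta}\mid\mathcal F_{n-1}]$ is bounded by a deterministic constant. Almost surely, $\sum_{k\le n}\|H_k-H\|=o(\sqrt n)$, and $\mathbb E[D_n^{\cdot j}(D_n^{\cdot j})^t\mid\mathcal F_{n-1}]$ converges to a deterministic matrix $\Gamma^j$ for each $j$.

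**Theorem 4.1.** *Assume (A5) and one of the following:*

- *$H$ is irreducible and $f$ is sublinear;*
- *$f$ is strictly concave, and both $Y_0$ and the limit $y^*$ are positive.*

*Suppose that $f$ is differentiable at each $y^{*i}$. Put*
$$\theta_i=\frac{y^{*i}f'(y^{*i})}{f(y^{*i})}\in[0,1],\qquad\bar\theta=\max_i\theta_i,$$
*and let $\Lambda$ be the smallest real part of an eigenvalue of $J=J_h(y^*)$.*

*(a) The spectrum of $J$ lies in the closed disc with center $1$ and radius $\bar\theta$. If $H$ is irreducible and $\bar\theta>0$, then $\Lambda>1-\bar\theta$. In all cases, $\Lambda>0$.*

*(b) $\widetilde Y_n-y^*=o(n^{-\beta})$ a.s., for every $\beta<\min(\Lambda,1/2)$.*

*(c) If $\Lambda>1/2$, then $\sqrt n(\widetilde Y_n-y^*)$ converges in law to $\mathcal N(0,\Sigma)$, where*
$$\Sigma=\int_0^\infty e^{-u(J-I_d/2)}\,\Gamma\,e^{-u(J-I_d/2)^t}du,\qquad\Gamma=\sum_j\varphi^j(y^*)\Gamma^j-y^*(y^*)^t.$$

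**Proof.** (a) Let $x^*=\varphi(y^*)$ and $\widehat H^{ij}=H^{ij}x^{*j}/y^{*i}$. The rows of $\widehat H$ sum to $1$. Differentiating $\varphi$ gives
$$\operatorname{diag}(y^*)^{-1}(I_d-J)\operatorname{diag}(y^*)=\big(\widehat H-\mathbf 1(x^*)^t\big)\operatorname{diag}(\theta).$$
Let $z$ be an eigenvalue of this matrix, with eigenvector $u\in\mathbb C^d$. Put $c=\sum_jx^{*j}\theta_ju^j$, so that
$$zu^i+c=\sum_j\widehat H^{ij}\theta_ju^j.\tag{4.2}$$
Let $\Delta$ be the convex hull of $\{0,u^1,\dots,u^d\}$. Each $\theta_ju^j$ lies in $\bar\theta\Delta$. Hence so do $c$ and all the numbers $zu^i+c$. This means that $z\Delta+c\subset\bar\theta\Delta$, and comparing diameters gives $|z|\le\bar\theta$.

Suppose now that $H$ is irreducible and $z=\bar\theta>0$. We may take $u$ real with $\max_iu^i>0$. The inclusion above forces $c=0$. By (4.2), if $u^i$ is maximal and $j\to i$, then $u^j$ is maximal and $\theta_j=\bar\theta$. By irreducibility this holds for every $j$, so $c>0$, a contradiction. Thus $z\ne\bar\theta$, and so $\operatorname{Re}z<\bar\theta$.

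Finally, $\Lambda=1$ if $\bar\theta=0$, and strict concavity gives $\bar\theta<1$. Hence $\Lambda>0$ in all cases.

(b), (c) Rewrite (4.1) with step $1/(n+1)$. This multiplies the martingale increment by a deterministic factor tending to $1$, and the new remainder is $O(\|H_{n+1}-H\|+1/n)$. By (A5) and Theorem 3.1, the conditional covariance of $\Delta M_{n+1}$ tends to $\Gamma$. Theorem A.4 applies. ∎

**Remark.** For $f(u)=u^\alpha$ we have $\bar\theta=\alpha$. So when $\alpha\le1/2$, the $\sqrt n$ central limit theorem holds for every $d$ and every irreducible $H$. The matrix
$$H=\begin{pmatrix}p&1-p\\1-p&p\end{pmatrix},\qquad\tfrac12<p<1,\tag{4.3}$$
has $\Lambda=1-\alpha(2p-1)$. The bound in (a) therefore cannot be improved uniformly in $H$.

## 5 Beyond concave drawing rules

For a matrix with positive entries, Birkhoff's contraction coefficient is
$$\tau(H)=\tanh\Big(\frac14\max_{i,j,k,l}\log\frac{H^{ik}H^{jl}}{H^{il}H^{jk}}\Big).$$
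The following criterion covers convex rules in any dimension.

**Theorem 5.1.** *Let $H$ be co-stochastic with positive entries. Suppose that $f(u)/u^\alpha$ is non-increasing on $(0,1]$, where $\alpha>0$ and $\alpha\tau(H)<1$. Then the conclusions of Theorem 3.1(a) hold.*

**Proof.** Fix an eigenvector $x^*$ and a positive $x\in\mathcal S_d\setminus\{x^*\}$. Both $Hx$ and $Hx^*$ lie in $\mathcal S_d$. So the extreme ratios $m$ and $M$ of their coordinates satisfy $m\le1\le M$. The assumptions on $f$ give
$$m^\alpha\le G^i(x)/G^i(x^*)\le M^\alpha\quad\text{for all }i.$$
By Theorem A.2,
$$V(G(x),x^*)\le V(Hx,Hx^*)^\alpha\le V(x,x^*)^{\alpha\tau(H)}<V(x,x^*).$$
This implies (3.1), and Lemma 3.2 concludes the proof. ∎

**Remark.** The constant $1$ is optimal. The matrix (4.3) has $\tau(H)=2p-1$. For $f(u)=u^\alpha$ with $\alpha(2p-1)>1$, the function $u\mapsto h^1(u,1-u)$ is negative at $0$, positive at $1$, and vanishes at $1/2$ with negative slope. So there are at least three equilibrium points. This is the phase transition found in [10].

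Without a restriction on $H$, sublinearity cannot be dropped. The use of a cyclic matrix below follows the idea of Costa and Jordan [5].

**Theorem 5.2.** *Let $f$ be a skewing function of class $C^2$ on $(0,\infty)$. The following are equivalent:*

*(i) $f$ is sublinear;*

*(ii) $\widetilde Y_n$ converges a.s. for every $d$ and every urn satisfying (A1)–(A3) with $H$ irreducible.*

*If (i) fails, there is such an urn, with a constant addition rule, for which $\widetilde Y_n$ converges with probability zero. For $f(u)=u^\alpha$ with $\alpha>1$, this urn can be chosen with $H$ bi-stochastic and $t_0=\mathbf w(Y_0)$.*

**Proof.** Theorem 3.1(a) shows that (i) implies (ii). If (i) fails, there is $u>0$ with $\theta:=uf'(u)/f(u)>1$. Choose $d\ge5$ with $\theta\cos(2\pi/d)>1$, and put $c=du$. Let $D_n=H$, where $He^j=ce^{j+1}$ with indices modulo $d$. Take $Y_0$ positive with $\mathbf w(Y_0)=ct_0$. Then $\mathbf w(\widetilde Y_n)=c$ for all $n$.

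By Lemma 2.2(a) and Cesàro's lemma, any limit $y$ of $\widetilde Y_n$ is an equilibrium point. It therefore satisfies
$$y^{j+1}=cf(y^j)/\mathbf w(\widetilde f(y)).$$
A periodic orbit of a non-decreasing map on the line is constant, so $y=u\mathbf 1$.

On $\mathbf 1^\perp$, the Jacobian of $-h$ at $u\mathbf 1$ is $\theta H/c-I_d$. Its eigenvalue $\theta e^{2\pi\mathrm i/d}-1$ has positive real part. The noise in (4.1) is bounded and there is no remainder. For a unit vector $v\in\mathbf 1^\perp$, the quantity $\mathbb E[(v|\Delta M_{n+1})_+\mid\mathcal F_n]$ is a continuous function of $(v,\widetilde Y_n)$. At $\widetilde Y_n=u\mathbf 1$ it equals $\frac cd\sum_j(v^j)_+>0$. Theorem A.3 now gives $\mathbb P(\widetilde Y_n\to u\mathbf 1)=0$.

For a power function, $\theta=\alpha$ at every point. We may then take $u=1/d$, so that $c=1$. ∎

## 6 Applications

### 6.1 Drawing rules with regular variation

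A second rule considered in [10] draws color $i$ with probability proportional to $g(Y_n^i)$. Here $g$ is non-decreasing, positive on $(0,\infty)$, zero at $0$, and regularly varying at infinity with index $\alpha$. The convergence theorem in [10] for this rule concerns $d=2$.

**Corollary 6.1.** *Let $d$ be arbitrary, $H$ irreducible and $0<\alpha\le1$. Under this rule, $\widetilde Y_n$ converges a.s. to the unique equilibrium point associated with $f(u)=u^\alpha$.*

**Proof.** By Lemma 2.2(a) and (A3), $\widetilde Y_n$ is bounded and $\liminf\mathbf w(\widetilde Y_n)>0$. The monotone functions $u\mapsto g(ut)/g(t)$ converge to $u^\alpha$ as $t\to\infty$, uniformly on bounded intervals. Hence $p_n=\varphi(\widetilde Y_n)+o(1)$, and (2.3) still holds. Section 3.1 uses nothing more. ∎

### 6.2 Adaptive asset allocation

The allocation scheme of [10] for $d$ assets has a limiting generating matrix with positive entries, which in general is not bi-stochastic. Under (A1)–(A3), Theorem 3.1(a) shows that every concave rule leads to a deterministic limiting portfolio, for any number of assets. That portfolio is the unique solution of $y=H\varphi(y)$.

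## Appendix: Quoted results

**Theorem A.1** (Chow; see [7, Theorem 2.17]). *Let $(\Delta_n)$ be martingale increments and $1\le p\le2$. Then $\sum_n\Delta_n$ converges a.s. on the event $\{\sum_n\mathbb E[|\Delta_n|^p\mid\mathcal F_{n-1}]<\infty\}$.*

By stopping, the same holds for local martingale increments.

**Theorem A.2** (Birkhoff [4]; see also [11]). *If $H$ has positive entries, then $V(Hx,Hx')\le V(x,x')^{\tau(H)}$ for all positive $x,x'$.*

**Theorem A.3** (Pemantle [13, Theorem 1]). *Let*
$$z_{n+1}=z_n+\gamma_n\big(F(z_n)+\Delta M_{n+1}\big)$$
*evolve in an open subset of an affine space. Assume that $F$ is $C^2$, that $\gamma_n$ is of exact order $1/n$, and that $(\Delta M_n)$ are uniformly bounded martingale increments. Let $z^*$ be a zero of $F$ at which the Jacobian has an eigenvalue with positive real part. Suppose there is $c>0$ such that $\mathbb E[(v|\Delta M_{n+1})_+\mid\mathcal F_n]\ge c$ for every unit tangent vector $v$, whenever $z_n$ is in a fixed neighborhood of $z^*$. Then $\mathbb P(z_n\to z^*)=0$.*

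**Theorem A.4** (Zhang [16, Theorem 2.3 and Corollary 2.1], special case). *Let*
$$z_{n+1}=z_n+\frac{-h(z_n)+\Delta M_{n+1}+r_{n+1}}{n+1}$$
*converge a.s. to a zero $z^*$ of $h$. Suppose that $h$ is differentiable at $z^*$, with Jacobian $J$, and that the smallest real part $\Lambda$ of an eigenvalue of $J$ is positive. Suppose that the martingale increments $\Delta M_n$ have bounded conditional moments of some order $2+\delta$, and that their conditional covariances converge a.s. to a deterministic matrix $\Gamma$. Suppose finally that $\sum_{k\le n}r_k=o(\sqrt n)$ a.s.*

*Then $z_n-z^*=o(n^{-\beta})$ a.s. for every $\beta<\min(\Lambda,1/2)$. If $\Lambda>1/2$, then $\sqrt n(z_n-z^*)$ converges in law to*
$$\mathcal N\Big(0,\int_0^\infty e^{-u(J-I/2)}\,\Gamma\,e^{-u(J-I/2)^t}du\Big).$$
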